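# Thermal spin correlations of a chain with inverse square exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the time-dependent two-point functions of the spin densities of the $SU(n)$ Polychronakos–Frahm chain in thermal equilibrium, in the limit where wavelengths and times are proportional to the length of the chain. The result holds at every finite nonzero temperature, for both signs of the exchange and in any magnetic field. Longitudinal correlations are generated by the rigid rotation of a disc. Transverse correlations in a field involve the exponential of a Cauchy transform of the magnetization. In zero field the correlation function is a Gaussian kernel cut off at a light cone. The proof rests on the algebra of raising and lowering operators and makes no hydrodynamic assumption.

---

Among the integrable spin chains that followed the Haldane–Shastry model [1,2], the one introduced by Polychronakos [3] has a particularly simple spectrum. It consists of $N$ spins in the fundamental representation of $SU(n)$, with Hamiltonian

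$$H=\sum_{j<k}\frac{1-P_{jk}}{(x_j-x_k)^2}.\tag{1}$$

Here $P_{jk}$ exchanges two spins and the $x_j$ are the zeros of the Hermite polynomial of degree $N$. Frahm [4] recognized this lattice and found operators that change the energy by one unit. Guided by numerical diagonalization, he also wrote down the spectrum and free energy for $n=2$. (His Hamiltonian is a constant minus $H$.)

The partition function for all $n$ was then derived by the freezing trick [5], and the degeneracies were explained by a Yangian [6]. The spectrum coincides with that of a classical vertex model [7,8]. This has given the free energy in a field [9] and its closed zero-field form for every $n$ [10]. These results describe the chain as a whole. They do not say where its magnetization sits or how a fluctuation moves.

Dynamical correlations are known exactly in the ground state of the Haldane–Shastry chain [11], and have been studied at finite temperature by form factor expansions [12]. The closest earlier work is that of Bulchandani and Ha [13], who predicted the long-wavelength longitudinal structure factor of the $SU(2)$ Haldane–Shastry chain by assuming generalized hydrodynamics. An exact transport equation is known for the spinless quantum Calogero gas [14], and equilibrium fluctuations have been treated rigorously for the classical Toda lattice [15]. We know of no derivation of the thermal dynamics of (1).

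In this letter we extend the exact thermodynamics of (1) to all two-point functions of its spin densities, resolved in space and time. We first state the formulas. We then derive the operator algebra and the spectral information needed, and pass to the thermodynamic limit.

Let $e_j^{\alpha\gamma}$ be the matrix unit $|\alpha\rangle\langle\gamma|$ at site $j$, and let $N_\alpha=\sum_je_j^{\alpha\alpha}$ count the spins of colour $\alpha$. The Gibbs state $\rho$, with averages $\langle\cdot\rangle$, and the smoothed densities are

$$\rho\propto\exp\Big(-\frac{\beta H}{N}+\sum_\alpha h_\alpha N_\alpha\Big),\qquad E_f^{\alpha\gamma}(t)=\frac1N\sum_jf\Big(\frac{x_j}{\sqrt{2N}}\Big)\,e^{iHt}e_j^{\alpha\gamma}e^{-iHt}.\tag{2}$$

The antiferromagnet corresponds to $\beta<0$. The extensive Hamiltonian is $H/N$, so fixed $t$ means times of order $N$. A Zeeman term in the dynamics would only add a phase.

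The answer is expressed on the unit disc $D$. Write

$$\int_DF=\frac1\pi\int_{|\zeta|\le1}F\,d^2\zeta,\qquad X_t=\mathrm{Re}(e^{-it}\zeta),\qquad b=\beta(1-|\zeta|^2),\qquad z_\alpha=e^{h_\alpha}.$$

Let $\lambda<1/\max_\alpha z_\alpha$ be the unique solution of $\prod_\alpha(1-\lambda z_\alpha)=e^{-b}$, and define the radial functions

$$\theta_\alpha=\frac1{1-\lambda z_\alpha},\qquad m_\alpha=\frac{z_\alpha\theta_\alpha}{\sum_\epsilon z_\epsilon\theta_\epsilon},\qquad \chi_{\alpha\gamma}=\sum_\epsilon m_\epsilon\theta_\epsilon(\delta_{\alpha\epsilon}-m_\alpha)(\delta_{\gamma\epsilon}-m_\gamma).\tag{3}$$

**We prove the following for all $n\ge2$, all real $\beta\ne0$, $h_\alpha$ and $t$, and all polynomials $f,g$.** As $N\to\infty$,

$$\langle E_f^{\alpha\alpha}\rangle\to\int_Dm_\alpha f(X_0),\tag{4}$$

$$N\Big(\langle E_f^{\alpha\alpha}(t)E_g^{\gamma\gamma}(0)\rangle-\langle E_f^{\alpha\alpha}\rangle\langle E_g^{\gamma\gamma}\rangle\Big)\to\int_D\chi_{\alpha\gamma}\,f(X_t)g(X_0).\tag{5}$$

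If $\alpha\ne\gamma$ and $h_\alpha=h_\gamma$, then

$$N\langle E_f^{\alpha\gamma}(t)E_g^{\gamma\alpha}(0)\rangle\to\int_Dm_\alpha\theta_\alpha\,f(X_t)g(X_0).\tag{6}$$

If $h_\alpha\ne h_\gamma$, take $f(x)=(u-x)^{-1}$ and $g(x)=(v-x)^{-1}$, and put $\kappa=-\frac i2\sin t$. Then, coefficient by coefficient in $1/u$ and $1/v$,

$$N\langle E_f^{\alpha\gamma}(t)E_g^{\gamma\alpha}(0)\rangle\to\frac{1}{\kappa\,(1-z_\gamma/z_\alpha)}\left[\exp\Big(\kappa\int_D\frac{m_\alpha-m_\gamma}{(u-X_t)(v-X_0)}\Big)-1\right],\tag{7}$$

where $\kappa=0$ is understood as a limit. All other two-point functions vanish because the $N_\alpha$ are conserved. In zero field the limits also hold for all $f,g\in C^2[-1,1]$.

All series below are treated coefficientwise. Each coefficient is a trigonometric polynomial in $t$ whose degree is bounded independently of $N$, so we may assume $\kappa\neq0$ when dividing by it.

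The only properties of the lattice that we need are [4,16]

$$x_j=\sum_{k\ne j}\frac1{x_j-x_k}=\sum_{k\ne j}\frac2{(x_j-x_k)^3},\qquad|x_j|<\sqrt{2N}.\tag{8}$$

Consider spin-valued functions on the $N!$ orderings $y=(y_1,\dots,y_N)$ of the sites, and let $K_{jk}$ exchange $y_j$ and $y_k$. Evaluation at $y=x$ identifies the subspace on which all $K_{jk}=P_{jk}$ with the Hilbert space of the chain. There $H$ acts as $\sum_{j<k}(1-K_{jk})/(y_j-y_k)^2$. Polychronakos' exchange operators [3] are

$$a_j^\dagger,\ a_j=\frac1{\sqrt{2N}}\Big(y_j\pm\sum_{k\ne j}\frac1{y_j-y_k}K_{jk}\Big).$$

They satisfy $[a_j,a_k]=0$ and

$$[H,a_j^\dagger]=a_j^\dagger,\qquad[a_j,a_j^\dagger]=\frac1N\sum_{k\ne j}K_{jk},\qquad[a_j,a_k^\dagger]=-\frac{K_{jk}}N\quad(j\ne k).\tag{9}$$

Hence $y_j/\sqrt{2N}$ evolves into $\xi_j(t)=\frac12(e^{-it}a_j+e^{it}a_j^\dagger)$. By (8), $\|a_j\|=\|\xi_j(0)+i\xi_j(\pi/2)\|\le2$.

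Let $\mathfrak A$ be the free algebra on $a,a^\dagger$, and put $C=[a,a^\dagger]$. For $w\in\mathfrak A$ write $w_j=w(a_j,a_j^\dagger)$, and define the *currents*

$$J^{\alpha\gamma}(w)=\frac1N\sum_je_j^{\alpha\gamma}w_j .$$

They act on the chain, and $E_f^{\alpha\gamma}(t)=J^{\alpha\gamma}(f(\xi(t)))$. Up to normalization, $J(a)$ and $J(a^\dagger)$ contain the ladder operators of [4]. Algebras of this kind are known as deformed double current algebras [17]; we derive the relations that we use.

Each current is bounded uniformly in $N$. By (9), $[w_j,w'_k]=O(1/N)$ in norm for $j\ne k$, so any two currents commute up to $O(1/N)$. A factor $K_{jk}$ moved to the right of an expression becomes $P_{jk}$, and $e_j^{\alpha\gamma}e_k^{\alpha'\gamma'}P_{jk}=e_j^{\alpha\gamma'}e_k^{\alpha'\gamma}$. Applied to the middle relation in (9), this gives

$$J^{\alpha\gamma}(wCw')=\sum_\epsilon J^{\alpha\epsilon}(w)J^{\epsilon\gamma}(w')-\frac nNJ^{\alpha\gamma}(ww').\tag{10}$$

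Now put $R=(u-\xi(t))^{-1}$ and $S=(v-\xi(0))^{-1}$. Since $[\xi(t),\xi(0)]=\kappa C$,

$$[R,S]=\kappa\,RS\,C\,SR=\kappa\,SR\,C\,RS.\tag{11}$$

For $j\ne k$ we have $[\xi_j(t),\xi_k(0)]=-\kappa K_{jk}/N$ and $[R_j,R_k]=[S_j,S_k]=0$. Therefore $[R_j,S_k]=-\frac\kappa N(RS)_j(SR)_kK_{jk}$. Summing over sites gives, for $\alpha\ne\gamma$, the exact relations

$$N[J^{\alpha\gamma}(R),J^{\gamma\alpha}(S)]=J^{\alpha\alpha}(RS)-J^{\gamma\gamma}(SR)-\kappa J^{\alpha\alpha}(RS)J^{\gamma\gamma}(SR),\tag{12}$$

$$N[J^{\alpha\alpha}(R),J^{\gamma\gamma}(S)]=-\kappa J^{\alpha\gamma}(RS)J^{\gamma\alpha}(SR)+\frac\kappa NJ^{\alpha\alpha}(RS^2R).\tag{13}$$

Moreover $[(RS)_j,(SR)_k]=R_jS_k[S_j,R_k]+[R_j,S_k]R_kS_j$. The two terms equal $\pm\frac\kappa N(RSR)_j(SRS)_kK_{jk}+O(N^{-2})$ and cancel to this order. Thus, in operator norm,

$$N[J^{\alpha\gamma}(RS),J^{\gamma\alpha}(SR)]=J^{\alpha\alpha}(RS^2R)-J^{\gamma\gamma}(SR^2S)+O(1/N).\tag{14}$$

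The off-diagonal currents will turn out to be small, so that each $J^{\alpha\alpha}$ nearly obeys a scalar version of (10). We therefore consider a linear map $\phi$ from $\mathfrak A$ to a commutative algebra with

$$\phi(wCw')=\phi(w)\phi(w').\tag{15}$$

For a polynomial $F(\zeta,\bar\zeta)$ let $\hat F\in\mathfrak A$ be its Weyl ordering, which sends $(c\zeta+c'\bar\zeta)^k$ to $(ca+c'a^\dagger)^k$. Put

$$\mu(F)=\phi(\hat F),\quad r=\frac1{u-X_t},\quad s=\frac1{v-X_0},\quad U=\frac1{u-a^\dagger a},\quad V=\frac1{u-aa^\dagger}.$$

We claim that

$$1+\kappa\phi(RS)=\big(1-\kappa\phi(SR)\big)^{-1}=e^{\kappa\mu(rs)},\tag{16}$$

$$\phi(RS^2R)=\phi(SR^2S)=\mu(r^2s^2),\tag{17}$$

$$1+\phi(V)=\big(1-\phi(U)\big)^{-1}=\exp\mu\Big(\frac1{u-|\zeta|^2}\Big).\tag{18}$$

These are algebraic forms of the Helton–Howe and Carey–Pincus formulas for almost commuting operators [18,19]. We prove them in the form needed here.

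The rewriting rule $aa^\dagger\to a^\dagger a+C$ has no overlaps. So $\mathfrak A$ has the basis $w_0Cw_1\cdots Cw_l$, where the $w_i$ are normally ordered monomials. The elements with $l\ge1$ span the ideal $I$ generated by $C$. On them define $\tau=\phi(w_lw_0)\prod_{0<i<l}\phi(w_i)$. By (15), $\tau(wCw')=\phi(w'w)$ for all $w,w'$. Hence $\tau$ vanishes on $[I,\mathfrak A]$, and $\tau([w,w'])$ depends only on the commutative images $F,G$ of $w,w'$. In fact

$$\tau([w,w'])=\mu(\{F,G\}),\tag{19}$$

where the Poisson bracket is normalized by $\{\zeta,\bar\zeta\}=1$. Both sides are bilinear forms obeying $B(F,G_1G_2)=B(FG_1,G_2)+B(FG_2,G_1)$. It therefore suffices to take $G$ linear and $F=L^k$ with $L$ linear, and then both sides equal $k\{L,G\}\phi(\hat L^{k-1})$.

Equation (17) follows from (11), (19) and $\{r,s\}=\kappa r^2s^2$. The first equality in (16) follows from (11) and (15). For the second, the same relations give

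$$\partial_u\log(1+\kappa\phi(RS))=-\kappa\,\phi(R^2S-R[R,S])=-\kappa\,\phi(RSR).$$

Since $[RS,\xi(0)]=\kappa RCRS$, equation (19) gives $\phi(RSR)=\mu(r^2s)$. Integrating from $u=\infty$ proves (16).

Similarly $V-U=VCU=UCV$ gives the first equality in (18), together with

$$\partial_u\log(1+\phi(V))=-\phi(VU)=-\tau(V-U).$$

By (19), $(aa^\dagger)^k-(a^\dagger a)^k=[a,a^\dagger(aa^\dagger)^{k-1}]$ has $\tau$-value $k\mu(|\zeta|^{2k-2})$. Summing over $k$ and integrating proves (18).

We next need the thermal distribution of the conserved operators

$$Q(u)=J^{11}(U),\qquad\tilde Q(u)=J^{nn}(V).$$

This step is a variant of the known diagonalization of the Yangian [7,20], and it also recovers the spectrum.

By (8), the constant function of $y$ is annihilated by $H$ and by every $a_j$. Apply polynomials in $\eta_j=a_j^\dagger$ to it. By (9), $H$ acts on these as the degree and $Na_j$ acts as $\sum_{k\ne j}(\eta_j-\eta_k)^{-1}(1-K_{jk})$. Their span is thus invariant under all $y_j$, and contains every function of $y$.

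A homogeneous symmetric polynomial of positive degree produces a constant function of positive energy, hence zero. The quotient of $\mathbb C[\eta]$ by the ideal of these polynomials has dimension $N!$, so it is exactly the space of functions of $y$. Now $\mathbb C[\eta]$ is free over the symmetric polynomials, and these commute with $a_j$, $a_j^\dagger$ and $K_{jk}$. Consequently a trace over the chain with weight $q^H$ equals $\prod_{k=1}^N(1-q^k)$ times the corresponding trace over $\mathrm{Sym}^N(\mathbb C[\eta]\otimes\mathbb C^n)$, as a power series in $q$.

A basis of this last space is labelled by lexicographically ordered lists $(k_1,\sigma_1)\le\dots\le(k_N,\sigma_N)$ of exponents and colours. On a monomial, up to terms with smaller $\sum_lk_l^2$,

$$Na_j^\dagger a_j\equiv\#\{l:k_l<k_j\}-\sum_{k_l>k_j}K_{jl},\qquad Na_ja_j^\dagger\equiv\#\{l\ne j:k_l\le k_j\}+\sum_{k_l<k_j}K_{jl}.$$

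In $Q$ an exchange raises the exponent of a particle of colour $1$. In $\tilde Q$ it lowers the exponent of a particle of colour $n$. An exchange between equal colours leaves the list unchanged. Any other exchange strictly increases the total exponent of colour $1$ minus that of colour $n$. So $Q$ and $\tilde Q$ are simultaneously triangular.

Let $\nu_k$ be the number of particles of colour $1$ with exponent $k$, and $\ell_k$ the number of all particles with smaller exponent. Summing the resolvent expansion over increasing chains of exponents, the diagonal entry of $1-Q$ is $\prod_k\big(1-\nu_k/(Nu-\ell_k)\big)$. The same count with decreasing chains applies to $1+\tilde Q$. Colour $1$ comes first, and colour $n$ last, within each exponent, so the diagonal entries are

$$1-Q\mapsto\prod_{i:\sigma_i=1}\frac{Nu-i}{Nu-i+1},\qquad1+\tilde Q\mapsto\prod_{i:\sigma_i=n}\frac{Nu-i+2}{Nu-i+1}.\tag{20}$$

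They depend only on $\sigma$. At fixed $\sigma$ the exponents obey $k_{i+1}\ge k_i+\mathbf 1(\sigma_i>\sigma_{i+1})$. Summing over them cancels $\prod_k(1-q^k)$ and leaves a polynomial identity in $q$, in which we may put $q=e^{-\beta/N}$. Thermal averages of polynomials in $Q$, $\tilde Q$ and the $N_\alpha$ are therefore averages of their diagonal entries with the vertex model weight

$$\mathrm{Prob}(\sigma)\propto\prod_iz_{\sigma_i}\,\exp\Big(-\beta\sum_{i<N}\big(1-\tfrac iN\big)\mathbf 1(\sigma_i>\sigma_{i+1})\Big).\tag{21}$$

Identify $i/N$ with $|\zeta|^2$. The transfer matrix of (21) is $T_{\alpha\gamma}=z_\gamma e^{-b\mathbf 1(\alpha>\gamma)}$. The positive vector with components $\prod_{\epsilon<\alpha}(1-\lambda z_\epsilon)$ is an eigenvector, so the Perron eigenvalue is $\Lambda=(1-e^{-b})/\lambda$. (For $n=2$ and $h=0$ it is $1+e^{-b/2}$, which leads to the dilogarithmic free energy of [4].)

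Differentiate $\sum_\epsilon\log\theta_\epsilon=b$ using $d\log\theta_\epsilon=(\theta_\epsilon-1)(d\lambda/\lambda+dh_\epsilon)$. This gives $\partial_{h_\alpha}\log\Lambda=m_\alpha$ and $\partial_{h_\gamma}m_\alpha=\chi_{\alpha\gamma}$. For $\alpha\ne\gamma$ one finds in the same way, or directly from (3),

$$m_\alpha-m_\gamma=(1-z_\gamma/z_\alpha)\,m_\alpha\theta_\gamma,\qquad\chi_{\alpha\gamma}=-\partial_b\big[m_\alpha(\theta_\gamma-1)\big],\tag{22}$$

and $\chi_{\alpha\alpha}+\chi_{\gamma\gamma}-2\chi_{\alpha\gamma}=2m_\alpha\theta_\alpha$ when $h_\alpha=h_\gamma$.

The entries of $T$ are bounded above and below, and change by $O(1/N)$ at each step. So (21) is a Markov chain with transition probabilities bounded below, and its correlations decay exponentially, uniformly in $N$. By the Perron–Frobenius theorem it converges locally to the stationary chain of $T$. For polynomials $F,G$ in $|\zeta|^2$, the sums $\Sigma_\alpha(F)=N^{-1}\sum_iF(i/N)\delta_{\sigma_i\alpha}$ therefore satisfy

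$$\mathbb E\,\Sigma_\alpha(F)\to\int_Dm_\alpha F,\qquad N\,\mathrm{Cov}\big(\Sigma_\alpha(F),\Sigma_\gamma(G)\big)\to\int_D\chi_{\alpha\gamma}FG.\tag{23}$$

The Doob martingale of $N\Sigma_\alpha$ has bounded increments. By Azuma's inequality, $\sqrt N(\Sigma_\alpha-\mathbb E\Sigma_\alpha)$ has all exponential moments bounded in $N$.

To pass to the thermodynamic limit we measure operators by $\|A\|_p=(\mathrm{Tr}|A\rho^{1/p}|^p)^{1/p}$. From here on, $A=O(N^{-c})$ means that this bound holds for $\|A\|_p$ for every finite $p$.

Call $A$ *homogeneous* if it changes $H$ and each $N_\alpha$ by definite amounts. Then $\rho A=\omega A\rho$. For a current $J^{\alpha\gamma}$ that raises the energy by $d$, we have $\omega=(z_\alpha/z_\gamma)e^{-\beta d/N}$. A fixed polynomial in currents has finitely many homogeneous parts, with $\omega$ and $1/\omega$ bounded. Taking such a part is an average over unitaries commuting with $\rho$, so it does not increase $\|\cdot\|_p$. Hölder's inequality then gives $\|AB\|_p\le\mathrm{const}\,\|A\|_{2p}\|B\|_{2p}$, so orders of magnitude multiply.

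For homogeneous $A$, cyclicity of the trace (the KMS condition) gives

$$\langle[A,B]\rangle=(1-\omega^{-1})\langle AB\rangle\tag{24}$$

and $\langle(AA^\dagger)^k\rangle=\omega\langle(A^\dagger A)^k\rangle$. By the triangle inequality, the latter implies

$$|\omega^{1/k}-1|\;\|A\|_{2k}^2\le\big\|[A,A^\dagger]\big\|_k.\tag{25}$$

We first show that the off-diagonal currents are small:

$$J^{\alpha\gamma}(w)=O(N^{-3/8})\qquad(\alpha\ne\gamma).\tag{26}$$

If $h_\alpha\ne h_\gamma$, then (25) gives $O(N^{-1/2})$ at once.

If $h_\alpha=h_\gamma$, put $M=\frac12(N_\alpha-N_\gamma)$. It has mean zero, and $M/\sqrt N$ has bounded exponential moments. Introduce the tilted states $\rho_\pm\propto\rho\,e^{\pm M/\sqrt N}$. For $Z\ge0$ commuting with $H$ and the $N_\epsilon$, the bound $\cosh\ge1$ and the Cauchy–Schwarz inequality give

$$\langle Z\rangle\le\mathrm{const}\,(\langle Z\rangle_++\langle Z\rangle_-),\qquad\langle Z\rangle_\pm\le\mathrm{const}\,\langle Z^2\rangle^{1/2}.$$

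In the tilted states a homogeneous $A=J^{\alpha\gamma}(w)$ has $\log\omega=\pm N^{-1/2}+O(1/N)$. Applying (25) there gives

$$\|A\|_{2k}^2\le\mathrm{const}\,\sqrt N\,\big\|[A,A^\dagger]\big\|_{2k}.\tag{27}$$

So all off-diagonal currents are at most $O(N^{-1/4})$.

We now improve this bound. The $SU(2)$ rotations of the colours $\alpha,\gamma$ commute with $\rho$, and one of them takes $J^{\alpha\gamma}+J^{\gamma\alpha}$ to $J^{\alpha\alpha}-J^{\gamma\gamma}$. Hence $J^{\alpha\alpha}$ may be replaced by $J^{\gamma\gamma}$ on the right of (12), with error $O(N^{-1/4})$. What remains is $O(N^{-1/2})$ by (10) and (11).

Let $A$ be a Fourier component in $t$ of $J^{\alpha\gamma}(\xi(t)^l)$. Then $[A,A^\dagger]$ is a combination of time translates of coefficients of the commutator in (12), so it is $O(N^{-5/4})$. Now (27) gives $A=O(N^{-3/8})$, which proves (26) for Weyl-ordered $w$. Any word is a Weyl-ordered polynomial plus terms $w'Cw''$ with shorter $w',w''$. For $\alpha\ne\gamma$, every term on the right of (10) contains an off-diagonal factor. Induction on the length proves (26).

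By (10) and (26), the bounded operators $\phi(w)=J^{\alpha\alpha}(w)$ satisfy (15) up to $O(N^{-3/4})$, and they commute up to $O(1/N)$. Identities (16)–(18) hold in the universal commutative algebra defined by (15). Each of their coefficients is thus a finite combination of the relations (15), with polynomial multipliers. Therefore (16)–(18) hold, up to $O(N^{-3/4})$, for $\phi=J^{\alpha\alpha}$ and

$$\mu_\alpha(F)=J^{\alpha\alpha}(\hat F).$$

In particular, by (18), $\mu_1(|\zeta|^{2k})$ and $\mu_n(|\zeta|^{2k})$ agree to this accuracy with the coefficients of $u^{-k-1}$ in $-\log(1-Q)$ and $\log(1+\tilde Q)$. These coefficients are Hermitian and commute with $\rho$. By (20), their diagonal entries are $\Sigma_1(|\zeta|^{2k})$ and $\Sigma_n(|\zeta|^{2k})$, up to $O(1/N)$. Their fluctuations are thus $O(N^{-1/2})$, which dominates the error.

Any two colours can be relabelled $1$ and $n$, and $\Lambda$ is symmetric in the $z_\alpha$. So for radial $F,G$ and all $\alpha,\gamma$, equation (23) yields

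$$\mu_\alpha(F)=\int_Dm_\alpha F+o(1),\tag{28}$$

$$N\Big(\langle\mu_\alpha(F)\mu_\gamma(G)\rangle-\langle\mu_\alpha(F)\rangle\langle\mu_\gamma(G)\rangle\Big)\to\int_D\chi_{\alpha\gamma}FG,\tag{29}$$

where (28) holds in every $\|\cdot\|_p$.

Equation (28) extends to non-radial monomials. For these, $A=\mu_\alpha(F)$ has $d\ne0$, so $|\omega^{1/k}-1|\ge\mathrm{const}/N$ because $\beta\neq0$. By (13) and (26), $[J^{\alpha\alpha}(R),J^{\gamma\gamma}(S)]=O(N^{-7/4})$ for $\gamma\ne\alpha$. The same is true for $\gamma=\alpha$, since $\sum_\gamma J^{\gamma\gamma}(S)$ is a multiple of the identity. Then (25) gives $A=O(N^{-3/8})$, while $\int_Dm_\alpha F=0$. Thus (28) holds for all polynomials, and (4) follows.

We turn to the transverse correlations. By (16), equation (12) becomes

$$N[J^{\alpha\gamma}(R),J^{\gamma\alpha}(S)]=\frac{e^{\kappa(\mu_\alpha-\mu_\gamma)(rs)}-1}\kappa+O(N^{-3/4}).\tag{30}$$

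Suppose $h_\alpha\ne h_\gamma$. Apply (24) to each homogeneous part, for which $\omega\to z_\alpha/z_\gamma$, and use (28). This proves (7).

For $h_\alpha=h_\gamma$ we use the following rule, valid in both cases. If $A=J^{\alpha\gamma}(w)$ and $B=J^{\gamma\alpha}(w')$ with $\alpha\neq\gamma$, then

$$N[A,B]=(\mu_\alpha-\mu_\gamma)(F)+O(N^{-3/4})\quad\Longrightarrow\quad N\langle AB\rangle\to\int_Dm_\alpha\theta_\gamma F.\tag{31}$$

For unequal fields this follows from (24), (28) and (22). For equal fields, $MA=A(M+1)$ gives, for each homogeneous part,

$$\langle[A,B]M\rangle=\langle AB\rangle+(\omega-1)\langle BAM\rangle.\tag{32}$$

Here $\omega-1=O(1/N)$ and $BAM=O(N^{-1/4})$. Hence $N\langle AB\rangle=\langle(\mu_\alpha-\mu_\gamma)(F)\,M\rangle+o(1)$. Only the angular average of $F$ contributes, and $M=\frac N2(\mu_\alpha-\mu_\gamma)(1)$. By (29) the limit is $\frac12\int_D(\chi_{\alpha\alpha}+\chi_{\gamma\gamma}-2\chi_{\alpha\gamma})F$, which proves (31).

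For equal fields, (26) and the rotation used above give $(\mu_\alpha-\mu_\gamma)(rs)=O(N^{-3/8})$. The exponential in (30) may then be linearized, and (31) proves (6).

The longitudinal correlations follow from the transverse ones. Let $\alpha\ne\gamma$. By (14) and (17), the rule (31) applies to $J^{\alpha\gamma}(RS)$ and $J^{\gamma\alpha}(SR)$, with $F=r^2s^2$. Insert this into (13), and use (17) and (28) for the last term. With $\Gamma=m_\alpha(\theta_\gamma-1)$ we obtain

$$N^2\langle[\mu_\alpha(r),\mu_\gamma(s)]\rangle\to-\int_D\Gamma\,\{r,s\}.$$

By linearity the same holds with $r$ replaced by any Fourier component $F$ of $f(X_t)$, and $s$ by $G=g(X_0)$.

Suppose that $F$ raises the energy by $d\ne0$, so that $\{|\zeta|^2,F\}=dF$. The function $\Gamma$ vanishes on the unit circle, where $\lambda=0$. By (22), $\partial\Gamma/\partial|\zeta|^2=\beta\chi_{\alpha\gamma}$. Integration by parts gives

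$$\int_D\Gamma\{F,G\}=\int_D\{\Gamma,F\}G=\beta d\int_D\chi_{\alpha\gamma}FG.$$

In (24) we have $1-\omega^{-1}\sim-\beta d/N$. Therefore $N\langle\mu_\alpha(F)\mu_\gamma(G)\rangle\to\int_D\chi_{\alpha\gamma}FG$, and $\langle\mu_\alpha(F)\rangle=0$. For $d=0$ only the radial part of $G$ contributes, and (29) applies. This proves (5) for $\alpha\ne\gamma$. The case $\alpha=\gamma$ follows because $\sum_\gamma E_g^{\gamma\gamma}$ is a number and $\sum_\gamma\chi_{\alpha\gamma}=0$.

It remains to admit $C^2$ test functions in zero field. For real $f$ let $A=E_f^{12}(0)$ and $W(f)=N\langle A^\dagger A\rangle=N\langle AA^\dagger\rangle$. With $\xi_j=\xi_j(0)$, Taylor's formula gives

$$[H,f(\xi_j)]=\sum_{k\ne j}\frac{f(\xi_j)-f(\xi_k)}{(y_j-y_k)^2}K_{jk}=\tfrac12f'(\xi_j)(a_j^\dagger-a_j)+O(\|f''\|_\infty)$$

in operator norm. Hence $\|[H,A]\|\le\mathrm{const}\,\|f\|_{C^2}$.

Apply (32) to each homogeneous part $A_d$ with $B=A_d^\dagger$, and sum over $d$. The last term of (32) also equals $(1-\omega^{-1})\langle A_dA_d^\dagger(M-1)\rangle$, and one of its two forms has a prefactor at most $|\beta d|/N$ in modulus. By Cauchy–Schwarz these terms sum to at most $\mathrm{const}\,N^{-1}\|f\|_{C^2}W(f)^{1/2}$. On the left, $[A,A^\dagger]=N^{-1}(E_{f^2}^{11}-E_{f^2}^{22})$. Rotation invariance and $\langle M^2\rangle=O(N)$ then give

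$$W(f)\le\mathrm{const}\,\big(W(f^2)^{1/2}+\|f\|_{C^2}W(f)^{1/2}\big).$$

The supremum $W_*$ of $W$ over the unit ball of $C^2$ is finite for each $N$, and it obeys $W_*\le\mathrm{const}\,W_*^{1/2}$. So it is bounded uniformly in $N$. Density of polynomials and $SU(n)$ invariance now extend the limits to $C^2$. This completes the proof.

In zero field $m_\alpha=1/n$ and $\theta_\alpha=e^{b/n}$. Consider the density of one $SU(n)$ generator, normalized so that its square has trace $\frac12$. Changing variables to $x=X_t$ and $x'=X_0$, for $\sin t\ne0$ its correlation kernel is

$$\mathcal C(x,x';t)=\frac{e^{\beta\Delta/n}\,\mathbf 1(\Delta\ge0)}{2\pi n|\sin t|},\qquad\Delta=1-\frac{x^2+x'^2-2xx'\cos t}{\sin^2t}.\tag{33}$$

With $x=\cos\varphi$ and $x'=\cos\varphi'$, its support is $\cos(\varphi+\varphi')\le\cos t\le\cos(\varphi-\varphi')$. The front moves at unit speed in $\varphi$ at every temperature and is reflected at the ends of the chain. In the cold antiferromagnet, $\beta\to-\infty$, the weight concentrates on the front. As $\beta\to0$ it fills the cone uniformly.

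Two special cases serve as checks. For $f=g=1$, equations (4) and (5) are the first and second field derivatives of $\int_D\log\Lambda$, so they reduce to the known magnetization and susceptibility [9]. For $f(x)=g(x)=x$, the right side of (7) is

$$\frac1{1-z_\gamma/z_\alpha}\left[\frac{\cos t}2\int_D(m_\alpha-m_\gamma)|\zeta|^2-\frac{i\sin t}4\Big(\int_D(m_\alpha-m_\gamma)\Big)^2\right].$$

At full polarization this tends to $e^{-it}/4$, as required by the first excited one-magnon state of [4].

In summary, the ladder algebra and the vertex model together determine the thermal spin dynamics of the chain on macroscopic scales. Equation (5) has the structure predicted for the Haldane–Shastry chain in [13], with free streaming replaced by rotation. Equation (7) has no counterpart in that longitudinal theory: its exponent is the full magnetization difference $m_\alpha-m_\gamma$, and the nonlinear terms survive as $N\to\infty$. Correlations on the scale of the lattice spacing are not covered by our argument. It also remains to be seen whether the method can prove the prediction of [13] for the periodic chain, where the ladder operators are not available.

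**References**

[1] F. D. M. Haldane, Phys. Rev. Lett. **60**, 635 (1988).

[2] B. S. Shastry, Phys. Rev. Lett. **60**, 639 (1988).

[3] A. P. Polychronakos, Phys. Rev. Lett. **70**, 2329 (1993).

[4] H. Frahm, J. Phys. A **26**, L473 (1993), arXiv:cond-mat/9303050.

[5] A. P. Polychronakos, Nucl. Phys. B **419**, 553 (1994).

[6] K. Hikami, Nucl. Phys. B **441**, 530 (1995).

[7] A. N. Kirillov, A. Kuniba and T. Nakanishi, arXiv:q-alg/9607027.

[8] B. Basu-Mallick, N. Bondyopadhaya and K. Hikami, SIGMA **6**, 091 (2010).

[9] A. Enciso, F. Finkel and A. González-López, arXiv:1204.3805.

[10] F. Finkel and A. González-López, arXiv:2208.04014.

[11] F. D. M. Haldane and M. R. Zirnbauer, Phys. Rev. Lett. **71**, 4055 (1993).

[12] S. Peysson, arXiv:cond-mat/0302333.

[13] V. B. Bulchandani and H. Ha, Phys. Rev. B **110**, 195439 (2024).

[14] V. B. Bulchandani and F. H. L. Essler, arXiv:2609.03018.

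[15] A. Aggarwal and M. Nicoletti, arXiv:2604.14346.

[16] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., Providence (1975).

[17] S. Hu, S. Li, D. Ye and Y. Zhou, arXiv:2308.14046.

[18] J. W. Helton and R. E. Howe, in Lecture Notes in Math. **345**, 141, Springer (1973).

[19] R. W. Carey and J. D. Pincus, Indiana Univ. Math. J. **23**, 1031 (1974).

[20] K. Takemura and D. Uglov, arXiv:solv-int/9611006.
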